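# A short proof of the Feigin–Fourier–Littelmann theorem on favourable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove all five parts of the main theorem of Feigin, Fourier and Littelmann on favourable modules. In the essential basis, the coordinates of the orbit map have the form $x^s+\text{higher terms}$. The abelian and toric degenerations are parametrised by two truncations of these polynomials. The proof uses no defining equations, no transfer theorems for flat families and no structure theory of unipotent groups. It also proves the Cohen–Macaulay property without quoting Hochster's theorem.

## 1. The theorem

Let $\mathbb U$ be a complex unipotent group, and let $f_1,\dots,f_N$ be a basis of its Lie algebra $\mathfrak n$. Let $M=U(\mathfrak n)v\neq0$ be a finite-dimensional cyclic $\mathbb U$-module. Fix a homogeneous monomial order on $\mathbb N^N$. This is a total order, compatible with addition, in which $|p|<|q|$ implies $p<q$. It extends to a group order on $\mathbb Z^N$. Put
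$$f^p=f_1^{p_1}\cdots f_N^{p_N},\qquad v_p=\frac{f^pv}{p_1!\cdots p_N!}.$$
Let $M_{\le p}$, $M_{<p}$ and $M_k$ be the spans of the $v_q$ with $q\le p$, $q<p$ and $|q|\le k$, respectively. An exponent $p$ is *essential* if $v_p\notin M_{<p}$. We write $\operatorname{es}(M)$ for the set of essential exponents.

By the commutation relations,
$$\text{reordering the factors of }f^p\text{ changes }f^pv\text{ by an element of }M_{|p|-1}\subseteq M_{<p}.\tag{1}$$
Hence the $f_i$ induce commuting nilpotent operators on
$$M^a=\bigoplus_k M_k/M_{k-1}\qquad\text{and}\qquad M^t=\bigoplus_p M_{\le p}/M_{<p}.$$
These are cyclic modules for $\mathbb U^a=\mathbb G_a^N$, generated by the classes $v^a$ and $v^t$ of $v$. Their vectors $v^a_p$ and $v^t_p$ are the classes of $v_p$ in degrees $|p|$ and $p$. The three *flag varieties* are
$$X=\overline{\mathbb U[v]}\subseteq\mathbb P(M),\qquad X^a=\overline{\mathbb U^a[v^a]}\subseteq\mathbb P(M^a),\qquad X^t=\overline{\mathbb U^a[v^t]}\subseteq\mathbb P(M^t).$$

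Put $S=\operatorname{es}(M)$ and $M^{\odot n}=U(\mathfrak n)v^{\otimes n}\subseteq M^{\otimes n}$. Let $nS$ be the $n$-fold Minkowski sum, with $0S=\{0\}$. The module $M$ is *favourable* if there is a lattice polytope $P$ such that
$$nP\cap\mathbb Z^N=nS\qquad\text{and}\qquad \dim M^{\odot n}=\#\,nS\qquad\text{for all }n\ge1 .$$
The first condition says that $P$ is normal and that $S$ is its set of lattice points.

To define Newton–Okounkov bodies, take $J\subseteq\{1,\dots,N\}$ such that $f_iv=0$ for all $i\notin J$. A *parametrisation* of $X$ is a dominant map $\mathbb C^J\to X$, $x\mapsto[\kappa(x)]$, where
$$\kappa(x)=\Big(\prod_{j\in J}e^{x_jf_j}\Big)v\qquad\text{or}\qquad \kappa(x)=\exp\Big(\sum_{j\in J}x_jf_j\Big)v.\tag{2}$$
One always exists, with $J=\{1,\dots,N\}$. A parametrisation defines a valuation $\nu:\mathbb C(X)^\times\to\mathbb Z^N$: pull a function back to $\mathbb C^J$, and subtract the lowest exponent of the denominator from that of the numerator. Let $y_0\in M^*$ be the coordinate of $v$ in the basis $(v_s)_{s\in S}$. The *Newton–Okounkov body* $\Delta(X)$ is the closed convex hull of the points $\frac1n\nu(F/y_0^n)$, for $n\ge1$ and $0\ne F\in\mathbb C[X]_n$.

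**Theorem** (Feigin–Fourier–Littelmann [FFL]). *Let $M$ be favourable, with polytope $P$.*

(i) *The vectors $f^pv^{\otimes n}$, $p\in nS$, form a basis of $M^{\odot n}$. Their classes form bases of $(M^{\odot n})^a$ and $(M^{\odot n})^t$.*

(ii) *$X^t\subseteq\mathbb P(M^t)$ is the toric variety of $P$.*

(iii) *There are $\mathbb C^*$-equivariant flat degenerations over $\mathbb A^1$ of $X$ to $X^a$, of $X$ to $X^t$, and of $X^a$ to $X^t$. The same holds for the affine cones.*

(iv) *$X$, $X^a$ and $X^t$ are projectively normal and arithmetically Cohen–Macaulay.*

(v) *$\Delta(X)=\Delta(X^a)=\Delta(X^t)=P$, for every choice of parametrisations.*

In [FFL, §9], part (v) is proved under extra conditions on $\mathbb U$ or on the basis. Under those conditions the $f_i$ with $i\notin J$ span the Lie algebra of the stabiliser of $[v]$, and so kill $v$ by nilpotency. One of the maps (2) is then an isomorphism onto the orbit, and it defines the valuation used there. Thus (v) includes both cases of [FFL].

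## 2. Earlier proofs and what is new

The original proof [FFL, §§1–9] builds on Vinberg's essential monomials. It has the following steps.

- It computes structure constants of $\bigoplus_n(M^{\odot n})^*$ from the coproduct.
- It constructs comparison maps $(V\odot W)^a\to V^a\odot W^a$ between Cartan components.
- Following Caldero [Ca] and Alexeev–Brion [AB], it lifts binomial generators of the toric ideal, shows that the lifts generate the ideals of $X$ and $X^a$, and homogenises them.
- It deduces (iv) from Hochster's theorem [Ho] and the behaviour of normality and the Cohen–Macaulay property in flat families.
- It constructs coordinates on the orbit in order to prove (v).

Extensions to birational sequences and to Lie superalgebras appear in [FaFL] and [Ah].

The shortest alternative I know first identifies the essential semigroup with a value semigroup, as in [FFL, §9] or [FaFL]. It then quotes Anderson's degeneration theorem [An] or the theory of initial algebras [CHV, BC], together with Hochster's theorem. The work on flatness and singularities then takes place inside the quoted results; see, for example, [BC, §§2–3]. One must also still identify $X^a$ as a special fibre.

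What is new here is the proof. It simplifies both routes in four ways.

1. One formula, (4), describes all three varieties and gives (i) and (ii) at once. No structure constants or comparison maps are needed.
2. One lemma gives all three degenerations by exhibiting a basis over $\mathbb C[\tau]$. No ideal of relations is needed.
3. Normality follows by subtracting leading terms. The Cohen–Macaulay property follows by lifting a basis from characteristic $2$, because certain determinants are odd. No Serre criterion, local cohomology or openness theorem is needed.
4. The valuation is computed for all parametrisations together. This removes the construction of coordinates on the orbit, and with it the extra hypotheses in (v).

The underlying techniques are classical. Subtracting leading terms and rescaling by weights come from the theory of subalgebra bases [RS, CHV]. Polynomial parametrisations of degenerate flag varieties of type $A$ appear in [Fe, FFFM]. Lemma 3 is a case of Hochster's theorem, and its proof adapts the Frobenius splitting method of Hochster–Roberts and Hochster–Huneke [HR, HH].

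Apart from elementary algebra and convexity, we use three textbook facts [BH, §§1.5, 2.1, 2.2].

- **(A)** A finitely generated $\mathbb N$-graded algebra whose degree zero part is a field $k$ is a finite module over a polynomial subring $k[\theta_1,\dots,\theta_d]$, with the $\theta_i$ homogeneous of positive degree.
- **(B)** A finitely generated graded projective module over such a polynomial ring has a homogeneous basis.
- **(C)** A graded algebra that is finite and free over such a subring is Cohen–Macaulay.

## 3. The orbit map: proof of (i) and (ii)

For now $M$ is any finite-dimensional cyclic module, and $S=\operatorname{es}(M)$. Induction along the order shows that the $v_s$ with $s\in S$ and $s\le p$ form a basis of $M_{\le p}$. Each $M_k$ is one of the spaces $M_{\le p}$. Therefore
$$(v_s)_{s\in S},\quad (v^a_s)_{s\in S},\quad (v^t_s)_{s\in S}\quad\text{are bases of}\quad M,\ M^a,\ M^t.\tag{3}$$
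Let $(y_s)$ be the basis dual to $(v_s)$. Then $y_s(v_s)=1$, and $y_s(v_q)=0$ for $q<s$.

Put $g(x)=e^{x_1f_1}\cdots e^{x_Nf_N}$, so that $g(x)v=\sum_q x^qv_q$, a finite sum. In the bases (3), the coordinates of $g(x)v$, $g(x)v^a$ and $g(x)v^t$ are
$$\boxed{\ \varphi_s=x^s+\sum_{q>s}y_s(v_q)\,x^q,\qquad \varphi^a_s=x^s+\sum_{q>s,\ |q|=|s|}y_s(v_q)\,x^q,\qquad \varphi^t_s=x^s.\ }\tag{4}$$
Indeed, in the expansion $v_q=\sum_{s\le q}y_s(v_q)v_s$, passing to $M^a$ keeps only the terms with $|s|=|q|$. Passing to $M^t$ keeps only the term with $s=q$, if there is one.

Call a family of polynomials $\psi=(\psi_s)_{s\in S}$ *triangular* if $\psi_s=x^s+\text{higher terms}$ for every $s$. For such a family put
$$A(\psi)=\mathbb C[z\psi_s:s\in S]\subseteq\mathbb C[z,x],$$
graded by the degree in $z$. Let $\Gamma=\{(n,p):n\ge0,\ p\in nS\}$. For each $(n,p)\in\Gamma$ fix a decomposition $p=s_1+\dots+s_n$ with $s_i\in S$, and put
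$$y_{n,p}=y_{s_1}\cdots y_{s_n},\qquad \psi_{n,p}=z^n\psi_{s_1}\cdots\psi_{s_n}=z^n(x^p+\text{higher terms}).\tag{5}$$
The $\psi_{n,p}$ are linearly independent, since their lowest terms are distinct. Call $\psi$ *tight* if they form a basis of $A(\psi)$. Equivalently, $\dim A(\psi)_n=\#\,nS$ for all $n$.

**Lemma 1.** *The map $y_s\mapsto z\varphi_s$ identifies $\mathbb C[X]$ with $A(\varphi)$. Moreover, $\dim A(\varphi)_n=\dim M^{\odot n}$ and $nS\subseteq\operatorname{es}(M^{\odot n})$.*

*Proof.* The map $g:\mathbb C^N\to\mathbb U$ has invertible differential at $0$, so its image is dense. A form $F$ therefore vanishes on $X$ exactly when $F(\varphi)=0$. This proves the first claim.

For $\eta\in(M^{\otimes n})^*$ we have
$$\eta\big((g(x)v)^{\otimes n}\big)=\eta\big(g(x)\,v^{\otimes n}\big)=\sum_q\frac{x^q}{q_1!\cdots q_N!}\,\eta(f^qv^{\otimes n}).\tag{6}$$
As $\eta$ varies, the left side runs through $z^{-n}A(\varphi)_n$. The right side vanishes exactly when $\eta$ kills $M^{\odot n}$. So these two spaces have the same dimension.

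Now take $\eta=y_{s_1}\otimes\dots\otimes y_{s_n}$ and $p=s_1+\dots+s_n$. The left side of (6) has lowest term $x^p$. Thus $\eta$ kills $f^qv^{\otimes n}$ for every $q<p$, but not for $q=p$. Hence $p$ is essential. ∎

Applying the lemma to $M^a$ and $M^t$ is legitimate with the same set $S$. Indeed, for $q\notin S$ the vectors $v_q^a$ and $v_q^t$ are combinations of earlier ones, so (3) gives $\operatorname{es}(M^a)=\operatorname{es}(M^t)=S$. We obtain $\mathbb C[X^a]=A(\varphi^a)$ and $\mathbb C[X^t]=A(\varphi^t)$.

**From now on $M$ is favourable.** By Lemma 1, $\varphi$ is tight. By normality of $P$,
$$\Gamma=K\cap\mathbb Z^{1+N},\tag{7}$$
where $K$ is the closed rational polyhedral cone over $\{1\}\times P$.

*Proof of (i).* The set $\operatorname{es}(M^{\odot n})$ contains $nS$ and has $\dim M^{\odot n}=\#\,nS$ elements. So it equals $nS$. Apply (3) to $M^{\odot n}$. ∎

*Proof of (ii).* By (4) and (7), $\mathbb C[X^t]=\mathbb C[zx^s:s\in S]=\mathbb C[K\cap\mathbb Z^{1+N}]$. This is the homogeneous coordinate ring of the toric variety of $P$. ∎

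## 4. Rescaling: proof of (iii)

**Lemma 2.** *Let $\psi$ be tight. Let $w\in\mathbb Z^N$ satisfy $w\cdot(q-s)\ge0$ whenever $x^q$ occurs in $\psi_s$. Put*
$$\Psi_s=\tau^{-w\cdot s}\,\psi_s(\tau^{w_1}x_1,\dots,\tau^{w_N}x_N)\in\mathbb C[\tau,x],\qquad \mathcal A=\mathbb C[\tau][z\Psi_s:s\in S].$$
*Then the products $\Psi_{n,p}$, formed as in (5), are a $\mathbb C[\tau]$-basis of $\mathcal A$. For every $\lambda\in\mathbb C$, the family $\Psi|_{\tau=\lambda}$ is tight and $\mathcal A/(\tau-\lambda)=A(\Psi|_{\tau=\lambda})$. For $\lambda\ne0$ this graded algebra is isomorphic to $A(\psi)$.*

*Proof.* Expand a product $z^n\psi_{s_1}\cdots\psi_{s_n}$ in the basis $\psi_{n,p}$ and rescale the variables. This gives
$$z^n\Psi_{s_1}\cdots\Psi_{s_n}=\sum_{p\in nS}c_p(\tau)\,\Psi_{n,p},\qquad c_p\in\mathbb C[\tau^{\pm1}].$$
Suppose some $c_p$ has a pole at $0$, and take the least such $p$. By triangularity, the coefficient of $z^nx^p$ on the right then has a pole. This is impossible, because the left side is a polynomial. So the $\Psi_{n,p}$ span $\mathcal A$ over $\mathbb C[\tau]$.

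By triangularity they are independent over $\mathbb C[\tau]$, and they stay independent over $\mathbb C$ when we set $\tau=\lambda$. Hence the surjection $\mathcal A/(\tau-\lambda)\to A(\Psi|_{\tau=\lambda})$ is bijective, and $\Psi|_{\tau=\lambda}$ is tight. For $\lambda\neq0$, the substitution $x_i\mapsto\lambda^{w_i}x_i$ maps $A(\psi)$ isomorphically onto this algebra. ∎

*Proof of (iii).* In Lemma 2, $\mathcal A$ is free over $\mathbb C[\tau]$. So $\operatorname{Spec}\mathcal A$ and $\operatorname{Proj}\mathcal A$ are flat over $\mathbb A^1$, and the lemma describes their scheme-theoretic fibres. Give $\tau$, $z$ and $x_i$ the weights $-1$, $0$ and $w_i$. Then $z\Psi_s$ is homogeneous of weight $w\cdot s$, so both families are $\mathbb C^*$-equivariant.

For $\psi=\varphi$ and $w=(1,\dots,1)$, formula (4) gives $\Psi|_{\tau=0}=\varphi^a$. This degenerates $X$ to $X^a$, and shows that $\varphi^a$ is tight.

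Next let $D$ be the finite set of differences $q-s\ne0$ such that $x^q$ occurs in $\varphi_s$. Its elements are positive in the order on $\mathbb Z^N$, so no nonempty sum of them, with repetitions allowed, is zero. Since $D$ consists of integer vectors, it follows that $0\notin\operatorname{conv}D$. A separating linear form can be chosen rational, and then integral. Thus there is $w\in\mathbb Z^N$ with
$$w\cdot d>0\qquad\text{for all }d\in D.\tag{8}$$
For this $w$, each of the tight families $\psi=\varphi,\varphi^a,\varphi^t$ has $\Psi|_{\tau=0}=\varphi^t$. This degenerates $X$ and $X^a$ to $X^t$. ∎

Since $\varphi^a$ and $\varphi^t$ are tight, Lemma 1 also shows that
$$M^a\text{ and }M^t\text{ are favourable, with the same polytope }P.\tag{9}$$
In particular, (i) gives monomial bases of $(M^a)^{\odot n}$ and $(M^t)^{\odot n}$ as well.

## 5. Proof of (iv)

Let $\psi$ be one of the tight families $\varphi,\varphi^a,\varphi^t$. We must show that the domain $A=A(\psi)$ is integrally closed and Cohen–Macaulay.

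### Normality

Order the monomials $z^nx^p$ first by $n$ and then by the reverse of $<$. The leading term of $\psi_{n,p}$ is then $z^nx^p$. This order well-orders $\Gamma$, since each $nS$ is finite. Extend leading terms multiplicatively to nonzero rational functions, and let $\mu(h)\in\mathbb Z^{1+N}$ be the leading exponent of $h$. By tightness, $\mu(A\setminus\{0\})=\Gamma$.

Let $h\neq0$ be an element of the fraction field of $A$ that is integral over $A$. The $A$-module $A[h]$ is finitely generated, so some nonzero $c\in A$ satisfies $ch^k\in A$ for all $k\ge1$. Hence $\frac1k\mu(c)+\mu(h)\in K$. Letting $k\to\infty$ and using (7), we get $\mu(h)\in\Gamma$.

If some such $h$ lies outside $A$, choose one with $\mu(h)$ least. Subtract the scalar multiple of $\psi_{\mu(h)}$ that has the same leading term. The result is integral over $A$, lies outside $A$, and has a smaller leading exponent. This contradiction shows that $A$ is integrally closed.

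### The Cohen–Macaulay property

Let $R=\mathbb F_2[\Gamma]$, graded by $n$. For $\gamma=(n,p)$ write $u^\gamma=z^nx^p$. By (A), $R$ is finite over a graded polynomial subring $B=\mathbb F_2[\theta_1,\dots,\theta_d]$.

**Lemma 3.** *The $B$-module $R$ has a homogeneous basis $b_1,\dots,b_r$.*

*Proof.* Let $L\subseteq R$ be a free $B$-submodule of maximal rank. Then $R/L$ is a finitely generated torsion module, so $cR\subseteq L$ for some nonzero $c\in B$. Fix a monomial $u^{\gamma_0}$ that occurs in $c$.

Describe $K$ by finitely many inequalities $\ell\ge0$, where the $\ell$ are integral linear forms. Choose $m=2^e$ so large that $m>\ell(\gamma_0)$ for all these $\ell$, and that the exponents occurring in $c$ are distinct modulo $m$. Define an additive map $\pi:R\to R$ by
$$\pi(u^\gamma)=\begin{cases}u^{(\gamma-\gamma_0)/m}&\text{if }\gamma\equiv\gamma_0\pmod m,\\ 0&\text{otherwise.}\end{cases}$$
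In the first case each $\ell\big((\gamma-\gamma_0)/m\big)$ is an integer greater than $-1$. So $(\gamma-\gamma_0)/m\in\Gamma$ by (7), and $\pi$ is well defined. We have $\pi(c)=1$. Since taking $m$-th powers is additive in $R$, we also have $\pi(a^mb)=a\,\pi(b)$ for all $a,b\in R$.

Let $L'$ be the group $L$ with $\beta\in B$ acting as multiplication by $\beta^m$. It is a free $B$-module, because $B$ is free over $\mathbb F_2[\theta_1^m,\dots,\theta_d^m]$. The maps
$$R\xrightarrow{\ a\,\mapsto\,ca^m\ }L'\xrightarrow{\ \pi\ }R$$
are $B$-linear, and their composite is the identity. So $R$ is projective, and (B) applies. ∎

The products $\theta^\alpha b_j$, with $\alpha\in\mathbb N^d$, thus form an $\mathbb F_2$-basis of $R$. Exactly $\#\,nS$ of them have degree $n$.

Let $\mathcal A$ be the algebra of Lemma 2 for the family $\psi$ and the weight (8). Write each $\theta_i$ and $b_j$ as a form in the generators $zx^s$ with coefficients $0$ and $1$. Read these coefficients as integers and replace $zx^s$ by $z\Psi_s$. This gives homogeneous elements $\tilde\theta_i,\tilde b_j\in\mathcal A$.

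Let $\delta_n(\tau)\in\mathbb C[\tau]$ be the determinant of the square matrix that expresses the products $\tilde\theta^\alpha\tilde b_j$ of degree $n$ in the basis $\Psi_{n,p}$. At $\tau=0$ we have $\Psi_{n,p}=z^nx^p$. There the matrix has integer entries, and it is invertible modulo $2$. So $\delta_n(0)$ is odd, and $\delta_n\ne0$.

Since $\mathbb C$ is uncountable, some $\lambda\ne0$ is a root of no $\delta_n$. The products $\tilde\theta^\alpha\tilde b_j$ then form a $\mathbb C$-basis of $\mathcal A/(\tau-\lambda)\cong A$. In other words, the images of the $\tilde\theta_i$ generate a polynomial subring, and $A$ is free over it on the images of the $\tilde b_j$. By (C), $A$ is Cohen–Macaulay. This proves (iv). ∎

## 6. Proof of (v)

By (9) it suffices to treat $X$. Take any parametrisation (2).

If $i\notin J$, then $f_iv^t=0$. The $f_i$ commute on $M^t$, so $v^t_p=0$ whenever $p_i>0$. Hence $S\subseteq\mathbb N^J$.

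By (1), for $q\in\mathbb N^J$ the coefficient of $x^q$ in $\kappa(x)$ lies in $v_q+M_{<q}$. This holds for both forms in (2). The coordinates $\psi_s=y_s(\kappa(x))$ therefore form a triangular family. In particular, $\psi_0$ has lowest exponent $0$.

Since $\varphi$ is tight, every nonzero $F\in\mathbb C[X]_n$ has a unique expansion $F=\sum_{p\in nS}c_p\,y_{n,p}$. Substituting $\psi_s$ for $y_s$ and using (5) gives
$$\nu(F/y_0^n)=\min\{p:c_p\ne0\}.$$
So $\nu$ does not depend on the parametrisation, and its set of values in degree $n$ is exactly $nS$. Each set $\frac1n(nS)$ contains $S$ and lies in $P=\operatorname{conv}S$. Therefore $\Delta(X)=P$. ∎
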